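\documentclass[12pt]{article}
\usepackage{amsthm,amsmath,amsfonts,amssymb}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathcal H}
\newcommand{\DD}{\mathcal D}
\newcommand{\UU}{\mathcal U}
\newcommand{\ep}{\varepsilon}
\def\e{{\rm e}}
\def\i{{\rm i}}
\def\tr{\operatorname{tr}}
\def\supp{\operatorname{supp}}
\def\Im{\operatorname{Im}}
\def\Re{\operatorname{Re}}
\def\slim{\mathop{\mathrm{s\text{-}lim}}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\title{Adiabatic pumping without cutoffs:\\ charge, heat and counting statistics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider independent electrons in a slowly driven scatterer attached to
leads. The formula of B\"uttiker, Pr\^etre and Thomas is proved for the
ordinary current, without energy cutoffs, with an error that is of second
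order in the driving rate and uniform in the position of the ammeter. The
only spectral assumption is that the Fermi energy is never an eigenvalue, and
it cannot be dropped. The proof yields the state in the leads to all orders,
and with it the dissipation and the counting statistics at zero temperature.
\end{abstract}

\section{Introduction}

A quantum pump is a scatterer which is slowly deformed while attached to $n$
leads, all filled with electrons up to the same Fermi energy $\mu$. According
to \cite{BPT,B}, the mean charge it emits into lead $j$ is
\begin{equation}\label{bpt}
dQ_j=\frac{\i}{2\pi}\bigl((dS)S^*\bigr)_{jj}\;,
\end{equation}
where $S$ is the frozen scattering matrix at energy $\mu$. Avron, Elgart,
Graf, Sadun and Schnee \cite{AEGSS} derived (\ref{bpt}) from the
Schr\"odinger equation. Their theorem has three restrictions. The current
operator is placed between infrared and ultraviolet cutoffs. Eigenvalues are
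excluded at all positive energies. And the conclusion is an iterated limit
without a rate: the driving is slowed down first, and the ammeter is sent to
infinity afterwards. In this article we remove the three restrictions and go
beyond first order in the driving. The model is that of \cite{AEGSS}.

\begin{itemize}
\item The {\it Hilbert space} of one electron is
$\HH=\HH_0\oplus L^2(\R_+,\C^n)$. The first summand, with projection $\Pi_0$,
is the pump. The component of $\psi\in\HH$ in the leads is written $\psi_L$.

\item The {\it dynamics} is given by
$\i\partial_sU_\ep(s,s')=\ep^{-1}H(s)U_\ep(s,s')$, where $s=\ep t$ is the
epoch, $0<\ep\le1$, and $H(s)=H_-+V(s)$. We assume:
\begin{itemize}
\item[(H1)] $H_-$ is self-adjoint and bounded below. $V(s)=\Pi_0V(s)\Pi_0$ is
bounded, self-adjoint, smooth in norm, and zero for $s\le0$.
\item[(H2)] $\Pi_0(H_-+\i)^{-1}$ is compact.
\item[(H3)] $H_-\psi=-\psi''$ for $\psi\in C_0^\infty((0,\infty),\C^n)$.
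\end{itemize}
These follow from Assumptions A1--A3 and A5 of \cite{AEGSS}, together with the
lower bound on the Hamiltonian which is also used there.

\item The {\it state} is $\rho_\ep(s)=U_\ep(s,0)\rho(H_-)U_\ep(0,s)$. The
function $\rho$ has bounded variation and vanishes at large energies, and
$\Sigma=\supp d\rho$ is a compact subset of $(0,\infty)$. For the Fermi sea
$P_-=\theta(\mu-H_-)$ we have $\Sigma=\{\mu\}$ and write $P_\ep(s)$ for the
state. We fix a final epoch $s_*>0$ and assume:
\begin{itemize}
\item[(H4)] No point of $\Sigma$ is an eigenvalue of $H(s)$ for
$0\le s\le s_*$.
\end{itemize}

\item In the leads the state has a smooth matrix kernel $\rho_\ep(s;x,y)$, see
Lemma~\ref{smooth}. The {\it current} at the point $x$ of lead $j$ is the
usual one,
\begin{equation}\label{current}
\langle I\rangle_j(s,x,\ep)=
-\i(\partial_x-\partial_y)\rho_\ep(s;x,y)_{jj}\big|_{y=x}\;.
\end{equation}

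\item The {\it frozen scattering matrix} $S(s,z)$ is defined by the solutions
of $H(s)\psi=z\psi$ which equal $(\e^{-\i kx}+\e^{\i kx}S(s,z))c$ in the
leads, with $c\in\C^n$ and $k=k(z)=\sqrt z$. We need it on the set
$\Omega=\{\mu+\i\eta\mid\mu\in\Sigma,\ \eta\ge0\}$. We put $k_F=\sqrt\mu$ and
$v=2k_F$. An electron at the Fermi energy which reaches the ammeter at epoch
$s$ has left the pump at the epoch
\[
s_x=s-\ep x/v\;.
\]
\end{itemize}

\begin{thm}\label{main}
Assume H1--H4 and let $x_0>0$.

(a) Uniformly in $0\le s\le s_*$ and in all $x\ge x_0$,
\begin{equation}\label{eq:main}
\langle I\rangle_j(s,x,\ep)=-\ep\int d\rho(\mu)
\Bigl[\frac{\i}{2\pi}(\dot SS^*)_{jj}(s_x,\mu)+r_j(s,x,\mu)\Bigr]+O(\ep^2)\;,
\end{equation}
where, with $z=\mu+\i\eta$,
\begin{equation}\label{friedel}
r_j(s,x,\mu)=\frac1{4\pi}\Re\int_0^\infty\frac{d\eta}{z}\,
\dot S_{jj}(s,z)\,\e^{2\i k(z)x}=O(x^{-1})\;.
\end{equation}

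(b) For $x$ in a compact subset of $(0,\infty)$ the current has a complete
asymptotic expansion $\sum_{m\ge1}\ep^mI_{j,m}(s,x)$, uniformly in
$0\le s\le s_*$. Each coefficient depends only on $H$ and finitely many of its
derivatives at the epoch $s$.
\end{thm}

\noindent{\bf Remark.} In particular
\[
\ep^{-1}\langle I\rangle_j(s,x,\ep)=-\frac{\i}{2\pi}\int d\rho(\mu)
(\dot SS^*)_{jj}(s,\mu)+O(x^{-1}+\ep x)\;.
\]
Thus (\ref{bpt}) holds in the iterated limit, and also along any path with
$x\to\infty$ and $\ep x\to0$. The same is true for the smeared currents
$\i[H,f(x-a)]$ with $f'\in C_0^\infty$, which are averages of
(\ref{current}). The canonical and the smeared currents are named in
\cite{AEGSS} as alternatives for which the result should hold. We use them in
place of the regularized phase space ammeter treated there.\\

The next two results are for the Fermi sea. The heat current is the
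symmetrized product of the current with $H-\mu$,
\[
\langle J\rangle_j(s,x,\ep)=-\i(\partial_x-\partial_y)
\bigl(-\tfrac12\partial_x^2-\tfrac12\partial_y^2-\mu\bigr)
P_\ep(s;x,y)_{jj}\big|_{y=x}\;.
\]

\begin{thm}\label{heat}
Assume H1--H4 with $\Sigma=\{\mu\}$. Uniformly in $0\le s\le s_*$ and
$x\ge x_0$,
\begin{equation}\label{eq:heat}
\langle J\rangle_j(s,x,\ep)=\frac{\ep^2}{4\pi}(\dot S\dot S^*)_{jj}(s_x,\mu)
+O(\ep^3+\ep x^{-2})\;.
\end{equation}
\end{thm}

To describe fluctuations we count electrons with a weight $f_j(\ep x)$ in lead
$j$, where $f\in C_0^\infty((0,\infty),\R^n)$. In the quasi-free state with
density matrix $P_\ep(s)$, the weighted number has the characteristic function
\[
Z_\ep(g)=\det\bigl(1+g_\ep P_\ep(s)\bigr)\;,\qquad g=\e^{\i\lambda f}-1\;.
\]
Here $g$ is viewed as a diagonal matrix, and $g_\ep$ is $g(\ep x)$ on the
leads and $0$ on $\HH_0$. Let $Z^0_\ep(g)$ be the same determinant for the
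Fermi projection $P_0$ of $n$ disconnected Neumann leads. The limit is
expressed on $L^2(\R,\C^n)$, where $\xi<0$ stands for incoming and $\xi>0$ for
outgoing electrons. Let $\Theta$ be the negative spectral projection of
$-\i d/d\xi$, with kernel $(2\pi\i)^{-1}(\xi-\xi'-\i0)^{-1}$, and set
\[
\tilde g(\xi)=g(|\xi|)\;,\qquad
\tilde S(\xi)=\begin{cases}S(s-\xi/v,\mu)\;,&\xi>0\;,\\ 1\;,&\xi<0\;.\end{cases}
\]

\begin{thm}\label{fcs}
Assume H1--H4 with $\Sigma=\{\mu\}$, and let $0\le s\le s_*$. For
$g\in C_0^\infty((0,\infty),\C^n)$ with $\sup_{j,\xi}|g_j(\xi)|<1$,
\begin{equation}\label{eq:fcs}
\lim_{\ep\to0}\frac{Z_\ep(g)}{Z^0_\ep(g)}=
\det\bigl(1+(1+\tilde g\Theta)^{-1}\tilde g\,
(\tilde S\Theta\tilde S^*-\Theta)\bigr)\;.
\end{equation}
For $g=\e^{\i\lambda f}-1$ the limit is uniform for complex $\lambda$ near
$0$. Hence the excess of every cumulant over that of the disconnected leads
converges.
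\end{thm}

Here is the idea of the proofs. A Fermi projection is an integral of
resolvents over the line $\Re z=\mu$. For the driven system it is natural to
replace the resolvent by the retarded solution operator $G_z$ of
\begin{equation}\label{source}
(H(s)-z-\i\ep\partial_s)u=f\;.
\end{equation}
This does not give $P_\ep(s)$, but the defect can be computed exactly, and it
involves $G_z$ only at $z=\mu+\i0$. What has to be understood is therefore the
wave radiated by a source in the pump which oscillates at the Fermi frequency
with a slowly varying amplitude. We construct this wave up to a residual of
size $\ep^N$. The residual acts for a time $\ep^{-1}$, so by unitarity its
effect is $O(\ep^{N-1})$. No propagation estimate is needed.\\

Some comments on the results are in order.

1) The cutoffs in \cite{AEGSS} guard against long dwell times near the
threshold and at high energies. Here bound states may be born at the
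threshold, dive into the continuum or stay embedded in it, and resonances may
be arbitrarily sharp, as long as $\Sigma$ is avoided. A single state need not
evolve adiabatically in such situations \cite{CJN,CJKN}. The Fermi sea as a
whole does, since the exact formula never resolves its interior.

2) The term $r_j$ is the current carried by the moving Friedel oscillations.
It equals $(4\pi k_Fx)^{-1}\Re(\dot S_{jj}(s,\mu)\e^{2\i k_Fx})+o(x^{-1})$, so
the rate $x^{-1}$ cannot be improved in general.

3) By part (b) the current has no memory, to any order. While the pump is at
rest, the current at bounded distance is $O(\ep^N)$ for all $N$, whatever
the pump did before.

4) Assumption H4 cannot be dropped. In the Appendix we give a pump for which
it fails at a single epoch, and for which the formula misses one full
electron.\\

As far as we know, \cite{AEGSS} has remained the strongest rigorous derivation
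of (\ref{bpt}) from the dynamics. The formula is compared with the Thouless
pump in \cite{BGO}. Adiabatically switched biases are treated in
\cite{CDP,CJN}, and the response of gapless one-dimensional systems to weak,
slowly varying fields in \cite{PS}. The leading term of (\ref{eq:heat}) was
found in \cite{AEGS1,MB1,AEGS2} by semiclassical and scattering arguments. The
right side of (\ref{eq:fcs}) is a determinant of Levitov--Lesovik type
\cite{LLL,AK,MA}, for a smooth counter as in \cite{IL}. Such determinants
were given a rigorous meaning for infinite Fermi seas in \cite{ABGK}. What we
add is the derivation of both formulas, as adiabatic limits, for a Hamiltonian
pump with dispersive leads.

Several tools have antecedents. The splitting into retarded, advanced and
Fermi surface terms is a form of the Keldysh decomposition used in physics,
and formal adiabatic expansions of Green functions and dynamical scattering
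matrices are found in \cite{MB2,AM}. Solving order by order and closing with
Duhamel's formula is standard in adiabatic theory \cite{N}. Our treatment of
the frozen problem is a variant of black box scattering \cite{SZ}.\\

The paper is organized as follows. Sect.~\ref{sec:frozen} shows that the
kernel and the scattering matrix are well defined. The exact formula is
derived in Sect.~\ref{sec:exact}, and Eq.~(\ref{source}) is solved in
Sect.~\ref{sec:source}. The two are combined in Sect.~\ref{sec:state} to give
the state to all orders. The three theorems are deduced in
Sect.~\ref{sec:proofs}.\\

A word on notation. We write $\langle s\rangle=1+|s|$ and
$R(s,z)=(H(s)-z)^{-1}$, and a subscript ``$-$'' refers to $H_-$. Throughout,
$z=\mu+\i\eta$. The constants $C,c$ and exponents $p,q$ may change from line
to line. Unless stated otherwise they do not depend on $\ep,s,x,y$ or
$z\in\Omega$. Since $\rho(H_-)=-\int d\rho(\mu)\theta(\mu-H_-)$, it is enough
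to treat Fermi seas, uniformly in $\mu\in\Sigma$.

\section{The state and the scattering matrix}\label{sec:frozen}

Let $\DD$ be the common domain of the $H(s)$, with the graph norm of $H_-$.
The propagator preserves $\DD$ and solves the Schr\"odinger equation strongly
there. By H3 and self-adjointness, $\psi\in\DD$ has $\psi_L$ in the Sobolev
space $H^2(\R_+,\C^n)$, and $(H(s)\psi)_L=-\psi_L''$. Hence the boundary
values $\Gamma\psi=\psi_L(0)$ and $\Gamma'\psi=\psi_L'(0)$ are bounded on
$\DD$.

Our first observation is that the driving does not roughen the Fermi sea. This
is why the current needs no ultraviolet cutoff.

\begin{lem}\label{smooth}
In the leads $P_\ep(s)$ has a smooth kernel. Each of its derivatives in $x,y$
is bounded uniformly in $x,y$, $\ep$ and $s\le s_*$. The operator
$g_\ep P_\ep(s)$ is trace class.
\end{lem}

\begin{proof}
Let $\Psi(t)=U_\ep(\ep t,0)P_-$, so that $P_\ep(\ep t)=\Psi(t)\Psi(t)^*$. Then
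\[
\Psi(t)=\e^{-\i H_-t}P_--\i\int_0^\infty d\tau\,
\e^{-\i H_-\tau}V(\ep(t-\tau))\Psi(t-\tau)\;.
\]
In the series obtained by iteration, $t$ enters only through the factors $V$
and $\e^{-\i H_-(\cdot)}P_-$. These are smooth in norm, because $H_-P_-$ is
bounded. The $m$-th derivative of the $l$-th term is at most
$C_m^{l+1}(l+1)^m|t|^l/l!$, so $\Psi$ is smooth. The derivative
$\Psi_m=\partial_t^m\Psi$ solves the Schr\"odinger equation, in integral form,
with inhomogeneity $\sum_{l=1}^m\binom ml\ep^lV^{(l)}\Psi_{m-l}$. Therefore
\[
\|\Psi_m(t)\|\le\|H_-^mP_-\|+C\sum_{l=1}^m\ep^l\int_0^tdt'\,\|\Psi_{m-l}(t')\|
\qquad(0\le\ep t\le s_*)\;,
\]
and by induction $\|\Psi_m(t)\|\le C_m$. In the leads
$(-\partial_x^2)^m\Psi=\i^m\Psi_m$. So $\varphi\mapsto(\Psi(t)\varphi)_L$ is
uniformly bounded from $\HH$ to every $H^{2m}(\R_+,\C^n)$. All claims now
follow by Sobolev embedding, which on a bounded interval is trace class from
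$H^2$ to $L^2$.
\end{proof}

We turn to the frozen problem. By H3 and closure, $\DD$ contains every $H^2$
function on the leads with vanishing Cauchy data at $0$, and $\Pi_0H(s)$
annihilates such functions. This gives the following {\it replacement rule}.
If $\psi\in\DD$ and $\psi_L$ is replaced by an $H^2$ function with the same
Cauchy data, the result is in $\DD$ and $\Pi_0H(s)\psi$ is unchanged.

As standard function with Cauchy data $b,b'$ we take
$\ell(b,b')(x)=(b+(b+b')x)\e^{-x}$. The map
$\psi\mapsto\psi^\flat=\Pi_0\psi\oplus\ell(\Gamma\psi,\Gamma'\psi)$ is a
bounded projection on $\DD$. Let $\DD^\flat$ be its range, and define
\[
T(s,z):\DD^\flat\to\HH_0\oplus\C^n\;,\qquad
T(s,z)\psi=\bigl(\Pi_0(H(s)-z)\psi,\ \Gamma'\psi-\i k\Gamma\psi\bigr)\;.
\]
The second component vanishes for outgoing waves.

\begin{lem}\label{invert}
$T(s,z)$ is invertible for $z\in\Omega$ with $\eta>0$, and
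$\|T(s,z)^{-1}\|\le C|z|^{1/4}$ for $\eta\ge1$ and bounded $s$. It is
invertible at $z=\mu>0$ if $\mu$ is not an eigenvalue of $H(s)$.
\end{lem}

\begin{proof}
Let $\eta>0$ and $e_zh=\int_0^\infty dy\,\e^{\i ky}h(y)$. Two integrations by
parts give $e_z(-u''-zu)=u'(0)-\i ku(0)$ for $u\in H^2$. Hence
\begin{equation}\label{TR}
T(s,z)\bigl(R(s,z)(f\oplus h)\bigr)^\flat=(f,e_zh)\;.
\end{equation}
For $h=2(\Im k)\e^{-\i\bar ky}c$ we have $e_zh=c$ and
$\|h\|=(2\Im k)^{1/2}|c|$. So $T$ is onto. If $T\psi=0$, then
$\Pi_0\psi\oplus\e^{\i kx}\Gamma\psi$ lies in $\DD$ and is annihilated by
$H(s)-z$. It must vanish, and then $\psi=0$. The bound follows since
$R(s,z):\HH\to\DD$ is uniformly bounded for $\eta\ge1$.

By H2 the difference $T(s,\mu)-T(s,\mu+\i)$ is compact, so $T(s,\mu)$ is
Fredholm of index zero. Let $T(s,\mu)\psi=0$. Then
\[
0=\Im\langle\psi,H(s)\psi\rangle=\Im\langle\Gamma\psi,\Gamma'\psi\rangle
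=k_F|\Gamma\psi|^2\;.
\]
Thus $\Gamma\psi=\Gamma'\psi=0$, so $\psi_L=0$ and $H(s)\psi=\mu\psi$. By
assumption $\psi=0$.
\end{proof}

Invertibility is an open condition, so it holds on $\Omega$ for
$s\le s_*+\delta$ with some $\delta>0$. Choose a smooth $\phi\le s_*+\delta$
with $\phi(s)=s$ for $s\le s_*$ and $\phi(s)\le0$ for large $s$, and replace
$V$ by $V\circ\phi$. This does not affect the state up to epoch $s_*$.
{\it From now on $V$ has compact support and $T$ is invertible on
$\R\times\Omega$.} The derivatives $\partial_s^mT^{-1}$ are continuous there
and bounded by $C|z|^p$, with $C,p$ depending on $m$.

We name three blocks of the inverse. For $f\in\HH_0$ and $c\in\C^n$,
\[
Yf=\Gamma T^{-1}(f,0)\;,\qquad\Phi c=\Pi_0T^{-1}(0,c)\;,\qquad
\frac{\i}{2k}(1+S)c=\Gamma T^{-1}(0,c)\;.
\]
The last equation says that $T^{-1}(0,-2\i kc)$ has the Cauchy data of
$(\e^{-\i kx}+\e^{\i kx}S)c$. So $S$ is the scattering matrix of the
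Introduction. For $\eta>0$, Eq.~(\ref{TR}) gives
\begin{equation}\label{blocks}
\Gamma R(f\oplus h)=Yf+\frac{\i}{2k}(1+S)e_zh\;,\qquad
\Pi_0R(0\oplus h)=\Phi e_zh\;.
\end{equation}
The boundary value determines the solution in the leads, where the resolvent
therefore has the kernel
\begin{equation}\label{green}
R(s,z;x,y)=\frac{\i}{2k}\bigl(\e^{\i k|x-y|}+S(s,z)\e^{\i k(x+y)}\bigr)\;.
\end{equation}
Since $T-T_-=(V\Pi_0,0)$, we also have
\begin{equation}\label{born}
T^{-1}(V\Phi_-c,0)=(T_-^{-1}-T^{-1})(0,c)\;,\qquad S-S_-=2\i k\,YV\Phi_-\;.
\end{equation}

The scattering matrix will enter the current through the next identity. For
$s_1=s_2$ it states that $S$ is unitary.

\begin{lem}\label{optical}
At $z=\mu\in\Sigma$,
\[
Y(s_1)\bigl(V(s_1)-V(s_2)\bigr)Y(s_2)^*
=\frac{\i}{v}\bigl(S(s_1)S(s_2)^*-1\bigr)\;.
\]
\end{lem}

\begin{proof}
Let $\eta>0$ and indicate the epochs by subscripts. Both sides of
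$R_1-R_2^*=R_1(V_2-V_1+2\i\eta)R_2^*$ have continuous kernels in the leads. We
evaluate them at $x=y=0$ using (\ref{blocks}, \ref{green}) and
$\eta\,e_ze_z^*=\eta/(2\Im k)=\Re k$:
\[
\frac{\i}{2k}(1+S_1)+\frac{\i}{2\bar k}(1+S_2^*)
=Y_1(V_2-V_1+2\i\eta)Y_2^*+\frac{\i\Re k}{2|k|^2}(1+S_1)(1+S_2^*)\;.
\]
The claim is the limit $\eta\to0$.
\end{proof}

\section{An exact formula for the driven Fermi sea}\label{sec:exact}

For $\eta>0$ and bounded continuous $f$ put
\[
(G_zf)(s)=\frac{\i}{\ep}\int_{-\infty}^sds'\,
\e^{\i z(s-s')/\ep}U_\ep(s,s')f(s')\;.
\]
By Duhamel's formula, a bounded solution $u\in C^1(\R,\HH)\cap C(\R,\DD)$ of
(\ref{source}) equals $G_zf$. By unitarity,
\begin{equation}\label{L1}
\|(G_zf)(s)\|\le\ep^{-1}\|f\|_{L^1}\;.
\end{equation}

The Fourier transform of the step function is proportional to $1/t$. Its
commutator with the driving therefore produces the divided difference
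\[
D(s_1,s_2)=\frac{V(s_1)-V(s_2)}{s_1-s_2}\;.
\]
This function is smooth and symmetric, and its values are self-adjoint. It
vanishes unless $s_1$ or $s_2$ is in $\supp V$. For large $|s_1|$ it equals
$V(s_2)/(s_2-s_1)$. Hence
\begin{equation}\label{Dbound}
\|\partial_1^\alpha\partial_2^\beta D(s_1,s_2)\|\le
C_{\alpha\beta}\langle s_1\rangle^{-1-\alpha}\langle s_2\rangle^{-1-\beta}\;.
\end{equation}

\begin{prop}\label{exact}
For $s\ge0$ and each $\ep>0$,
\[
P_\ep(s)-P_-=\slim_{\delta\downarrow0}\,(F_\delta+F_\delta^*+K_\delta)\;,
\]
where, with $\mathcal V(s')=\e^{\i(\mu+\i\delta)(s-s')/\ep}U_\ep(s,s')$,
\begin{align*}
F_\delta&=\frac1{2\pi}\int_\delta^\infty d\eta\,\bigl(G_z[VR_-(z)]\bigr)(s)\;,\\
K_\delta&=\frac1{2\pi\ep}\int_{-\infty}^s\int_{-\infty}^sds_1ds_2\,
\mathcal V(s_1)D(s_1,s_2)\mathcal V(s_2)^*\;.
\end{align*}
\end{prop}

\begin{proof}
Since $\mu$ is not an eigenvalue of $H_-$, the spectral theorem gives
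\begin{equation}\label{step}
P_-=\frac12-\frac1{2\pi}\slim_{\delta\downarrow0}\int_\delta^{1/\delta}d\eta\,
\bigl(R_-(z)+R_-(z)^*\bigr)\;.
\end{equation}
We must therefore compute $X(z)=U_\ep(s,0)R_-(z)U_\ep(0,s)-R_-(z)$. Write
$t=s/\ep$, $\UU(t_1,t_2)=U_\ep(\ep t_1,\ep t_2)$ and $V_t=V(\ep t)$. For
$\tau\ge0$, the operator $\UU(0,t'-\tau)\UU(t',0)$ equals $\e^{-\i H_-\tau}$
at $t'=0$. Its derivative in $t'$ is
$\i\,\UU(0,t'-\tau)(V_{t'-\tau}-V_{t'})\UU(t',0)$. Integrating over $[0,t]$
and conjugating with $\UU(t,0)$, we get
\[
\UU(t,0)\e^{-\i H_-\tau}\UU(0,t)=\UU(t,t-\tau)
+\i\int_0^tdt'\,\UU(t,t'-\tau)(V_{t'}-V_{t'-\tau})\UU(t',t)\;.
\]
We multiply by $\i\e^{\i z\tau}$ and integrate over $\tau>0$. The first term
on the right becomes $(G_z1)(s)$. The constant $R_-(z)$ solves (\ref{source})
with $f=1+VR_-(z)$, so $G_z1=R_-(z)-G_z[VR_-(z)]$. Thus
\[
-X(z)=\bigl(G_z[VR_-(z)]\bigr)(s)+\iint_{t_1\le t_2\le t}dt_1dt_2\,
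\e^{\i z(t_2-t_1)}\UU(t,t_1)(V_{t_2}-V_{t_1})\UU(t_2,t)\;.
\]
At fixed $\ep$ both terms are $O(\eta^{-2})$ in norm, so the integral over
$\eta$ may be extended to infinity. The first term yields $F_\delta+F_\delta^*$.
In the second we use
$\int_\delta^\infty d\eta\,\e^{-\eta\tau}=\e^{-\delta\tau}/\tau$. Its adjoint
supplies the region $t_2\le t_1$, and together they give
\[
\frac{\ep}{2\pi}\iint_{t_1,t_2\le t}dt_1dt_2\,\e^{-\delta|t_1-t_2|}
\e^{\i\mu(t_2-t_1)}\UU(t,t_1)D(\ep t_1,\ep t_2)\UU(t_2,t)\;.
\]
The operator $K_\delta$ is the same integral with the extra factor
$\e^{-2\delta(t-\max(t_1,t_2))}$. On the support of the integrand
$0\le\max(t_1,t_2)\le t$, so this factor differs from $1$ by at most
$2\delta t$. As $\|D\|\le C\langle s_1-s_2\rangle^{-1}$, the two integrals
differ by $O(\delta\log\delta^{-1})$ at fixed $\ep$.
\end{proof}

\section{Slowly modulated sources}\label{sec:source}

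In Prop.~\ref{exact} the operator $G_z$ acts only on functions located in the
pump. In view of (\ref{Dbound}) we call {\it source} a smooth function $f$,
with values in the bounded operators from some Hilbert space to $\HH_0$, such
that for all $q$
\[
|f|_q=\max_{l\le q}\sup_s\,\langle s\rangle^{1+l}\|\partial_s^lf(s)\|<\infty\;.
\]
The wave radiated by a source follows it adiabatically inside the pump. It
does not do so far out in the leads, where it records the past. There we use
exact free waves.

Fix $\chi\in C_0^\infty(\R)$ with $0\le\chi\le1$, equal to $1$ near $0$ and
supported in $|\nu|\le\frac12\min\Sigma$. For
$b(s)=\int d\omega\,\hat b(\omega)\e^{-\i\omega s}$ define
\begin{equation}\label{W}
(W_zb)(s,x)=\int d\omega\,\hat b(\omega)\chi(\ep\omega)
\e^{-\i\omega s}\e^{\i k(z+\ep\omega)x}\;.
\end{equation}
This function is annihilated by $-\partial_x^2-z-\i\ep\partial_s$. Since
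$\Im k\ge0$, it is bounded by $\|\hat b\|_{L^1}\le C\|b\|_{H^1}$.

\begin{prop}\label{wave}
There are differential operators $B_m=B_m(s,z,\partial_s)$, $m\ge0$, with
coefficients mapping $\HH_0$ to $\C^n$ and with $B_0=Y$, such that the
following holds. Let $N\ge1$ and $B^{(N)}=\sum_{m<N}\ep^mB_m$. Then there are
$C,p,q$ with
\begin{equation}\label{eq:wave}
\bigl\|(G_zf)(s)_L-(W_zB^{(N)}f)(s,\cdot)\bigr\|\le C\ep^{N-1}|z|^p|f|_q
\end{equation}
for all sources $f$, all $s$, and all $z\in\Omega$ with $\eta>0$. The
coefficients of $B_m$ depend only on finitely many derivatives of $H$ at $s$.
They and their $s$-derivatives are continuous on $\R\times\Omega$,
polynomially bounded in $z$, and independent of $s$ outside $\supp V$.
\end{prop}

The point is that the estimate is uniform as $\eta\to0$.

\begin{proof}
By linearity we may take $f$ to be $\HH_0$-valued. In this proof $O(\ep^N)$
means a bound $C\ep^N|z|^p|f|_q$.

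{\it The wave in the pump.} An outgoing wave formally obeys the boundary
condition $\Gamma'u=\i k(z+\i\ep\partial_s)\Gamma u$, which we expand in
$\ep$. Let $k_l=k^{(l)}(z)/l!$. Define $w_m(s)\in\DD^\flat$ and
$b_m=\Gamma w_m$ by $Tw_0=(f,0)$ and
\begin{equation}\label{rec}
Tw_m=\Bigl(\i\partial_s\Pi_0w_{m-1},\
\i\sum_{l=1}^mk_l(\i\partial_s)^lb_{m-l}\Bigr)\qquad(m\ge1)\;.
\end{equation}
Then $b_m=B_mf$, with operators $B_m$ having the stated properties. The $w_m$
decay like sources. In particular their derivatives of order at least one are
integrable, with $L^1$ norms at most $C|z|^p|f|_q$. The sums
$w=\sum_{m<N}\ep^mw_m$ and $b=\Gamma w=B^{(N)}f$ satisfy
\begin{align}
\Pi_0(H-z-\i\ep\partial_s)w&=f-\i\ep^N\partial_s\Pi_0w_{N-1}\;,\label{inner}\\
\Gamma'w&=\i\sum_{m<N}\ep^m\sum_{l<N-m}k_l(\i\ep\partial_s)^lb_m\;.\notag
\end{align}

{\it Matching.} The Cauchy data of $w$ and of $W_zb$ at $x=0$ differ by
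\begin{align*}
d&=\Gamma w-(W_zb)(\cdot,0)=\sigma(\i\ep\partial_s)(\i\ep\partial_s)^Nb\;,\\
d'&=\Gamma'w-(\partial_xW_zb)(\cdot,0)
=\i\sum_{m<N}\ep^m\sigma_m(\i\ep\partial_s)(\i\ep\partial_s)^{N-m}b_m\;,
\end{align*}
where
\[
\sigma(\nu)=\frac{1-\chi(\nu)}{\nu^N}\;,\qquad
\sigma_m(\nu)=\frac{1}{\nu^{N-m}}
\Bigl(\sum_{l<N-m}k_l\nu^l-\chi(\nu)k(z+\nu)\Bigr)\;.
\]
These functions are smooth. They and their first derivatives are bounded by
$C|z|^{1/2}\langle\nu\rangle^{-1}$. So they lie in $H^1(\R)$ and have
integrable Fourier transforms. Consequently $\sigma(\i\ep\partial_s)$ and
$\sigma_m(\i\ep\partial_s)$ are bounded on $L^1$ by $C|z|^{1/2}$, for all
$\ep$. Each $b_m$ is differentiated at least once. Hence $d,d'$ and their
first derivatives are $O(\ep^N)$ in $L^1$, and $d,d'$ are also $O(\ep^N)$ in
$L^\infty$.

{\it The error.} Set
\[
u(s)=\Pi_0w(s)\oplus\bigl((W_zb)(s,\cdot)+\ell(d(s),d'(s))\bigr)\;.
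\]
For fixed $\eta>0$ the function $\Im k(z+\nu)$ has a positive lower bound on
$\supp\chi$. So $(W_zb)(s,\cdot)$ is a bounded $C^1$ function of $s$ with
values in $H^2$. By the replacement rule $u(s)\in\DD$ and
$\Pi_0Hu=\Pi_0Hw$. By (\ref{inner}), $u$ is a bounded solution of
(\ref{source}) with right side $f+r$, where
\[
r=\bigl(-\i\ep^N\partial_s\Pi_0w_{N-1}\bigr)\oplus
(-\partial_x^2-z-\i\ep\partial_s)\,\ell(d,d')\;.
\]
We have $\|r\|_{L^1}=O(\ep^N)$. Therefore $G_zf=u-G_zr=u+O(\ep^{N-1})$ by
(\ref{L1}). This proves (\ref{eq:wave}), since $\ell(d,d')=O(\ep^N)$.
\end{proof}

\section{The adiabatic limit}\label{sec:state}

We now insert the radiated waves into the exact formula. The operator
$F_\delta$ will describe the interference of incoming with outgoing waves. The
operator $K_\delta$ will describe the particle-hole excitations which the pump
emits at the Fermi energy. The corresponding amplitudes are the $n\times n$
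matrices
\begin{align*}
S_0(s,z)&=S(s,z)\;,\qquad S_m(s,z)=2\i k\,B_m[V\Phi_-](s)\quad(m\ge1)\;,\\
M_m(s_1,s_2)&=\sum_{m'+m''=m}B_{m'}^{[1]}
\bigl(B_{m''}^{[2]}D(s_1,s_2)\bigr)^*\;,
\end{align*}
where $B^{[i]}$ acts on the variable $s_i$ and is taken at $z=\mu$. By
Lemma~\ref{optical},
\begin{equation}\label{M0}
M_0(s_1,s_2)=\frac{\i}{v}\,\frac{S(s_1,\mu)S(s_2,\mu)^*-1}{s_1-s_2}\;.
\end{equation}
Despite appearances, $S_m(s,z)$ depends only on the derivatives of $H$ at $s$.
Indeed, by (\ref{born}) the source $V\Phi_-$ has
$w_0=(T_-^{-1}-T^{-1})(0,\cdot)$, and only derivatives of $w_0$ enter
(\ref{rec}).

We write $M_m=\iint d\omega_1d\omega_2\,\hat M_m\e^{-\i\omega_1s_1+\i\omega_2s_2}$.
All derivatives of $M_m$ are square integrable by (\ref{Dbound}). Each $S_m$
is a constant plus a function in $C_0^\infty$, so $\hat S_m$ is a Schwartz
function plus a multiple of $\delta(\omega)$. For every $q$ we thus have
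\begin{equation}\label{moments}
\int d\omega\,\langle\omega\rangle^q|\hat S_m(\omega,z)|\le C|z|^p\;,\qquad
\iint d\omega_1d\omega_2\,\langle\omega_1\rangle^q\langle\omega_2\rangle^q
|\hat M_m|\le C\;.
\end{equation}
Moreover $\Im k(z)\ge c\min(\eta,\sqrt\eta)$, which implies
\begin{equation}\label{decay}
\int_0^\infty d\eta\,\eta^l|z|^p\e^{-x\Im k(z)}\le Cx^{-1-l}
\qquad(x\ge x_0,\ l\ge0)\;.
\end{equation}
Let $S^{(N)}=\sum_{m<N}\ep^mS_m$ and $M^{(N)}=\sum_{m<N}\ep^mM_m$. With
$\kappa_i=k(\mu+\ep\omega_i)$ we define
\begin{align}
F^{(N)}(x,y)&=\frac1{4\pi\i}\int_0^\infty\frac{d\eta}{k(z)}\,
\bigl(W_zS^{(N)}(\cdot,z)\bigr)(s,x)\,\e^{\i k(z)y}\;,\label{F}\\
K^{(N)}(x,y)&=\frac{\ep}{2\pi}\iint d\omega_1d\omega_2\,\hat M^{(N)}
\chi(\ep\omega_1)\chi(\ep\omega_2)
\e^{-\i(\omega_1-\omega_2)s}\e^{\i\kappa_1x-\i\kappa_2y}\;.\label{K}
\end{align}

\begin{thm}\label{state}
Assume H1--H4. For every $N\ge1$,
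\[
P_\ep(s;x,y)=\frac{\sin k_F(x-y)}{\pi(x-y)}+F^{(N)}(x,y)+F^{(N)}(y,x)^*
+K^{(N)}(x,y)+\Delta_N(x,y)\;,
\]
where $|\partial_x^\alpha\partial_y^\beta\Delta_N|\le C_{N\alpha\beta}\,\ep^N$
for all $\alpha,\beta$, uniformly in $x,y\ge x_0$, $0\le s\le s_*$ and
$\mu\in\Sigma$.
\end{thm}

\begin{proof}
Let $\Lambda_x$ be the projection onto the interval $[x,x+1]$ in the leads. We
first show that, as operators,
\begin{equation}\label{local}
\|\Lambda_x\Delta_N\Lambda_y\|\le C\ep^{N-1}\qquad(x,y\ge x_0)\;.
\end{equation}
We treat $P_-$ and the terms of Prop.~\ref{exact} in turn.

Insert (\ref{green}) into (\ref{step}). The first term of (\ref{green}) is the
free resolvent on the line, and it produces the sine kernel. The second
produces (\ref{F}) with $S^{(N)}$ replaced by the constant $S_-(z)$, and the
adjoint of that kernel.

By (\ref{blocks}) we have $VR_-(z)\Lambda_y=V\Phi_-e_z\Lambda_y$, and
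$\|e_z\Lambda_y\|\le\e^{-y\Im k}$. We apply Prop.~\ref{wave} to the source
$V\Phi_-$. By (\ref{born}), $B^{(N)}[V\Phi_-]=(S^{(N)}-S_-)/(2\i k)$. The
error is integrable in $\eta$ by (\ref{decay}). Hence, as $\delta\to0$,
$\Lambda_xF_\delta\Lambda_y$ is given up to $O(\ep^{N-1})$ by (\ref{F}) with
$S^{(N)}-S_-$ in place of $S^{(N)}$. Together with $P_-$ and $F_\delta^*$ this
accounts for the first three terms.

For $K_\delta$ let $z=\mu+\i\delta$ and consider the linear maps
\[
\mathcal G_xf=\Lambda_x(G_zf)(s)\;,\qquad
\mathcal W_xf=\Lambda_x(W_zB^{(N)}f)(s,\cdot)\;.
\]
Uniformly in $\delta\le1$ we have $\|\mathcal W_xf\|\le C|f|_q$ and
$\|(\mathcal G_x-\mathcal W_x)f\|\le C\ep^{N-1}|f|_q$. By definition,
\[
\Lambda_xK_\delta\Lambda_y=\frac{\ep}{2\pi}\,
\mathcal G_x\Bigl[s_1\mapsto\bigl(\mathcal G_y[D(s_1,\cdot)]\bigr)^*\Bigr]\;.
\]
The maps $\mathcal G_y$ and $\mathcal W_y$ commute with $\partial_{s_1}$. By
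(\ref{Dbound}), $(\mathcal W_y[D(s_1,\cdot)])^*$ is therefore a source in
$s_1$ with bounded norms, and $((\mathcal G_y-\mathcal W_y)[D(s_1,\cdot)])^*$
is one with norms $O(\ep^{N-1})$. So both $\mathcal G$'s may be replaced by
$\mathcal W$'s at a cost $O(\ep^N)$. The resulting kernel converges locally
uniformly as $\delta\to0$, since the coefficients of $B^{(N)}$ are continuous
in $z$. Its limit is (\ref{K}), up to the terms with $m'+m''\ge N$, which are
$O(\ep^{N+1})$. Norm bounds are preserved under strong limits, so
(\ref{local}) follows.

To pass to pointwise bounds we use that $N$ is arbitrary. By
Lemma~\ref{smooth} and (\ref{moments}, \ref{decay}), all derivatives of
$\Delta_N$ are uniformly bounded. For $N'>N$, all derivatives of
$\Delta_{N'}-\Delta_N$ are $O(\ep^N)$. Take $\varphi\in C_0^\infty(0,1)$ with
integral one, and let $\varphi_h=h^{-1}\varphi(\cdot/h)$ for $0<h\le1$. The
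average of $\partial_x^\alpha\partial_y^\beta\Delta_{N'}$ against
$\varphi_h(\cdot-x)\varphi_h(\cdot-y)$ differs from its value at $(x,y)$ by
$O(h)$. After integration by parts, (\ref{local}) bounds this average by
$C\ep^{N'-1}h^{-\alpha-\beta-1}$. The choice $h=\ep^N$ and
$N'=N(\alpha+\beta+2)+1$ completes the proof.
\end{proof}

\section{Charge, heat and counting statistics}\label{sec:proofs}

It remains to evaluate the explicit kernels of Thm.~\ref{state}. The currents
are read off on the diagonal. The counting statistics requires them at
separations of order $\ep^{-1}$.

\begin{proof}[Proof of Theorems \ref{main} and \ref{heat}]
We take $N=3$. The sine kernel is even in $x-y$ and contributes to neither
current. The contributions of $F^{(3)}(x,y)$ and $F^{(3)}(y,x)^*$ are complex
conjugates of each other.

{\it The term $F$.} Write $k=k(z)$ and $k_\omega=k(z+\ep\omega)$. Its
contribution to the charge current is the $jj$ entry of
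\begin{equation}\label{IF}
\frac1{4\pi\i}\int_0^\infty\frac{d\eta}{k}\int d\omega\,\hat S^{(3)}(\omega,z)
\chi(\ep\omega)\e^{-\i\omega s}(k_\omega-k)\,\e^{\i k_\omega x}\e^{\i kx}\;.
\end{equation}
On the support of $\chi$ we have $k_\omega-k=\ep\omega/(2k)+O(\ep^2\omega^2)$.
Since $\Im k_\omega\ge0$, we also have
$\e^{\i k_\omega x}=\e^{\i kx}+O(\ep|\omega|x)$ there. Moreover
$1-\chi(\ep\omega)=O(\ep|\omega|)$. By (\ref{moments}, \ref{decay}), the
expression (\ref{IF}) equals
\[
\frac{\ep}{8\pi}\int_0^\infty\frac{d\eta}{z}\,\dot S(s,z)\e^{2\i kx}
+O\bigl(\ep^2(1+x)x^{-1}\bigr)\;.
\]
Twice the real part of the $jj$ entry is $\ep r_j+O(\ep^2)$, and
$r_j=O(x^{-1})$ by (\ref{decay}). The asymptotics of $r_j$ quoted in the
Introduction follows on substituting $\eta=\eta'/x$.

For the heat current the integrand of (\ref{IF}) acquires the factor
$\i\eta+\ep\omega/2$. By (\ref{decay}) the contribution is then
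$O(\ep x^{-2}+\ep^2x^{-1})=O(\ep x^{-2}+\ep^3)$.

{\it The term $K$ for $\ep x\le L$}, with $L$ any constant. The charge current
inserts the factor $\kappa_1+\kappa_2$ into (\ref{K}). The heat current
inserts in addition $\ep(\omega_1+\omega_2)/2$. From
$\kappa_i=k_F+\ep\omega_i/v+O(\ep^2\omega_i^2)$ we get
\[
\chi(\ep\omega_1)\chi(\ep\omega_2)(\kappa_1+\kappa_2)
\e^{\i(\kappa_1-\kappa_2)x}=v\,\e^{\i(\omega_1-\omega_2)\ep x/v}
+O\bigl(\ep\langle\omega_1\rangle^2\langle\omega_2\rangle^2\bigr)\;.
\]
The two contributions are therefore the $jj$ entries of
\[
\frac{\ep v}{2\pi}M_0(s_x,s_x)+O(\ep^2)\;,\qquad
\frac{\ep^2v}{2\pi}\,\frac{\i}{2}(\partial_1-\partial_2)M_0(s_x,s_x)+O(\ep^3)\;.
\]
Differentiating $SS^*=1$ once and twice, we obtain from (\ref{M0})
\[
vM_0(s+h/2,s-h/2)=\i\dot SS^*-\frac{\i h}{2}\dot S\dot S^*+O(h^2)\;.
\]
This gives the leading terms of (\ref{eq:main}) and (\ref{eq:heat}).

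{\it The term $K$ for $\ep x\ge L$.} If $L$ is large then $s_x<0$, so those
leading terms vanish. We show that $K^{(3)}$ and its derivatives are
$O(\ep^3)$ at $y=x$. The map $b\mapsto\partial_x^\alpha(W_\mu b)(s,x)$ is
integration of $b(s')$ against
\[
\frac1{2\pi\ep}\int d\nu\,\chi(\nu)\bigl(\i k(\mu+\nu)\bigr)^\alpha
\e^{\i(k(\mu+\nu)x-\nu(s-s')/\ep)}\;.
\]
For $s'$ in a given compact set and $L$ large, the $\nu$-derivative of the
phase is at least $cx$, and its higher derivatives are $O(x)$. Integration by
parts bounds the expression by $C_q\ep^{-1}x^{-q}$ for all $q$. Now $M^{(3)}$
vanishes unless $s_1$ or $s_2$ is in $\supp V$. A smooth cutoff in $s_1$
splits it into one part with compact support in $s_1$ and one with compact
support in $s_2$. We use the last bound in that variable and the $H^1$ bound
for (\ref{W}) in the other.

This proves Thm.~\ref{heat} and, after integration over $\mu$, part (a) of
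Thm.~\ref{main}.

For part (b), take $N$ arbitrary and $x,y$ in a compact set. In
(\ref{F}, \ref{K}) and their derivatives, expand
$\chi(\nu)\e^{\i k(z+\nu)x}$ by Taylor's formula in $\nu=\ep\omega$. The
remainders are controlled by (\ref{moments}, \ref{decay}). Powers of $\omega$
turn into derivatives of $S_m$ at $s$ and of $M_m$ at $(s,s)$. These depend
only on finitely many derivatives of $H$ at $s$. There is no term of order
zero, by part (a).
\end{proof}

\begin{proof}[Proof of Theorem \ref{fcs}]
We use standard properties of Fredholm determinants \cite{Si}. Choose
$\zeta\in C_0^\infty(0,\infty)$ equal to $1$ on $\supp g$, and define
$\zeta_\ep,\tilde\zeta$ like $g_\ep,\tilde g$.

{\it Scaling limit of the kernel.} Let $\xi=\ep x$ and $\xi'=\ep y$ lie in a
compact subset of $(0,\infty)$, and write
\[
K^{(3)}(x,y)=\ep\,\e^{\i k_F(x-y)}a_\ep(\xi,\xi')\;,\qquad
F^{(3)}(x,y)=\ep\,\e^{\i k_F(x+y)}b_\ep(\xi,\xi')\;.
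\]
In (\ref{F}) we substitute $\eta=\ep\eta'$. Then
\[
\ep^{-1}\bigl(k(\mu+\i\ep\eta'+\ep\omega)-k_F\bigr)\to(\i\eta'+\omega)/v\;.
\]
On the support of $\chi$ the left side is $O(\eta'+|\omega|)$. Furthermore
$|\e^{\i k(z)y}|\le\e^{-c\min(\eta',\sqrt{\eta'})}$. By (\ref{moments}) and
dominated convergence,
\[
a_\ep\to\frac{1}{2\pi}M_0(s-\xi/v,s-\xi'/v)
=\frac{\tilde S(\xi)\tilde S(\xi')^*-1}{2\pi\i(\xi-\xi')}\;,\qquad
b_\ep\to\frac{\tilde S(\xi)}{2\pi\i(\xi+\xi')}\;,
\]
uniformly together with all derivatives.

Define $E_\ep:L^2(\R,\C^n)\to L^2(\R_+,\C^n)$, of norm at most $\sqrt2$, by
\[
(E_\ep u)(x)=\ep^{1/2}\bigl(\e^{\i k_Fx}u(\ep x)+\e^{-\i k_Fx}u(-\ep x)\bigr)\;.
\]
The kernel of $P_0$ is the sine kernel plus $\sin k_F(x+y)/(\pi(x+y))$. So
Thm.~\ref{state} gives
\begin{equation}\label{unfold}
\zeta_\ep(P_\ep(s)-P_0)\zeta_\ep=E_\ep A_\ep E_\ep^*
+\zeta_\ep\Delta_3\zeta_\ep\;.
\end{equation}
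Here $A_\ep$ is the self-adjoint operator whose kernel, for $\xi,\xi'>0$, is
\begin{gather*}
A_\ep(\xi,\xi')=\zeta(\xi)\zeta(\xi')\,a_\ep(\xi,\xi')\;,\qquad
A_\ep(-\xi,-\xi')=0\;,\\
A_\ep(\xi,-\xi')=\zeta(\xi)\zeta(\xi')
\Bigl(b_\ep(\xi,\xi')-\frac1{2\pi\i(\xi+\xi')}\Bigr)\;.
\end{gather*}
These kernels have a common compact support and converge in $C^\infty$. Hence
\[
A_\ep\to A=\tilde\zeta(\tilde S\Theta\tilde S^*-\Theta)\tilde\zeta
\]
in trace norm. A partition of unity splits the last term of (\ref{unfold})
into $O(\ep^{-2})$ kernels supported in squares of bounded size, each with
trace norm $O(\ep^3)$. So that term tends to zero in trace norm.

{\it The determinant.} We have
$Z_\ep(g)=\det(1+g_\ep\zeta_\ep P_\ep(s)\zeta_\ep)$, and likewise for
$Z^0_\ep$. Put
\[
X_\ep=\sum_{m\ge0}(-g_\ep P_0)^mg_\ep\;,\qquad
X=\sum_{m\ge0}(-\tilde g\Theta)^m\tilde g=(1+\tilde g\Theta)^{-1}\tilde g\;.
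\]
Both series converge in norm, uniformly in $\ep$. By multiplicativity and
cyclicity of the determinant,
\begin{equation}\label{ratio}
\frac{Z_\ep(g)}{Z_\ep^0(g)}
=\det\bigl(1+X_\ep\zeta_\ep(P_\ep(s)-P_0)\zeta_\ep\bigr)
=\det(1+E_\ep^*X_\ep E_\ep A)+o(1)\;.
\end{equation}

The formula for $E_\ep u$ defines an even function on $\R$, and on even
functions $P_0$ is the projection onto momenta in $[-k_F,k_F]$. Therefore
$P_0E_\ep u=E_\ep\Theta u$ if $\hat u$ has compact support and $\ep$ is small.
By density, $P_0E_\ep-E_\ep\Theta\to0$ strongly. Also
$g_\ep E_\ep=E_\ep\tilde g$, and $E_\ep^*E_\ep\to1$ weakly by the
Riemann--Lebesgue lemma. It follows term by term that
$E_\ep^*X_\ep E_\ep\to X$ weakly.

Write $A=A_1A_2$ with Hilbert--Schmidt factors. Then
$A_2E_\ep^*X_\ep E_\ep A_1\to A_2XA_1$ in trace norm, so (\ref{ratio}) tends
to $\det(1+XA)$. The operator $\tilde g(\tilde S\Theta\tilde S^*-\Theta)$ is
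trace class, because its kernel has compact support in $\xi$ and all its
$\xi$-derivatives are square integrable. Since
$X=\tilde\zeta X\tilde\zeta$, the cutoffs can be removed by cyclicity. This is
(\ref{eq:fcs}).

Finally, for $g=\e^{\i\lambda f}-1$ the ratio (\ref{ratio}) is analytic and
uniformly bounded for $\lambda$ near $0$. The last claim follows by Vitali's
theorem.
\end{proof}

\noindent{\bf Remark.} Let $f$ have only a $j$-th component, and let
$\tilde f(\xi)=f(|\xi|)$. By (\ref{eq:fcs}) the excess variance tends to
$\tr(\tilde f^2A)-2\tr(\tilde f\Theta\tilde fA)-\tr(\tilde fA\tilde fA)$.
Inserting the kernels, one finds
\[
\frac1{4\pi^2}\iint d\xi\,d\xi'\,f_j(|\xi|)f_j(|\xi'|)\,
\frac{1-|(\tilde S(\xi)\tilde S(\xi')^*)_{jj}|^2}{(\xi-\xi')^2}\;.
\]
Unlike the two currents, the noise depends on the scattering matrix at pairs
of epochs.

\appendix
\section{Appendix. A bound state crossing the Fermi energy}

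A level which is lifted through $\mu$ while decoupled from the leads keeps its
electron, and the scattering matrix does not register the event. If the level
is coupled afterwards, the electron escapes. We make this precise.

Let $n=1$, $\mu=2$ and $\HH_0=\C\varphi\oplus L^2(-1,0)$ with $\|\varphi\|=1$.
Then $\HH=\C\varphi\oplus L^2(-1,\infty)$. Let $-\partial_x^2$ carry a
Dirichlet condition at $-1$. Let $h(x)=-x$ on $(-1,0)$ and $h=0$ elsewhere,
and set
\[
H(s)=\bigl(e(s)\oplus(-\partial_x^2)\bigr)
+\gamma(s)\bigl(|h\rangle\langle\varphi|+|\varphi\rangle\langle h|\bigr)\;.
\]
The smooth function $e$ equals $1$ for $s\le0$, increases strictly on $[0,1]$,
and equals $3$ for $s\ge1$. The smooth function $\gamma$ vanishes for
$s\le1$, lies in $(0,1]$ for $s>1$, and equals $1$ for $s\ge2$. Assumptions
H1--H3 hold. For $s\le1$ the scattering matrix is the constant $-\e^{2\i k}$.

\begin{prop}
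The Fermi energy is an eigenvalue of $H(s)$ at exactly one epoch. Fix $x>0$.
Let $Q_\ep(s)=\ep^{-1}\int_0^sds'\,\langle I\rangle_1(s',x,\ep)$ be the
transferred charge, and let
$Q(s)=\int_0^sds'\,\bigl(\frac{\i}{2\pi}\dot SS^*+r_1\bigr)$ be the value
predicted by (\ref{eq:main}). Then
\[
\lim_{\ep\to0}\int_2^3ds\,|Q_\ep(s)-Q(s)-1|=0\;.
\]
\end{prop}

\begin{proof}
For $s\le1$ the only eigenvalue is $e(s)$. We claim that there is none for
$s>1$. The quadratic form of $H(s)$ at $\alpha\varphi\oplus u$ is at least
$\|u'\|^2+3|\alpha|^2-|\alpha|\,\|u'\|$, which excludes eigenvalues $\le0$.
An eigenvector with eigenvalue $\kappa^2>0$ satisfies
$-u''+\gamma\alpha h=\kappa^2u$, and $u$ vanishes for $x>0$. Integrating
against $\sin\kappa(x+1)$ gives $\gamma\alpha(\kappa-\sin\kappa)/\kappa^2=0$.
Hence $\alpha=0$, and then $u=0$.

The pump $\tilde H(s)=H(\max(s,1))$ thus satisfies H1--H4, and it has the same
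scattering matrix as $H(s)$. By Thm.~\ref{main} it transfers the charge
$Q(s)+O(\ep)$. Up to epoch $1$ the states of the two pumps are constant and
differ by $|\varphi\rangle\langle\varphi|$. Afterwards they differ by
$|\psi(s)\rangle\langle\psi(s)|$, where $\psi(s)=U_\ep(s,1)\varphi$. By the
continuity equation,
\[
Q_\ep(s)=Q(s)+1-\|\Lambda\psi(s)\|^2+O(\ep)\qquad(1\le s\le3)\;,
\]
where $\Lambda$ projects onto $\C\varphi\oplus L^2(-1,x)$.

We have $\|H(2)\psi(2)\|\le\|H(1)\varphi\|+\int_1^2\|\dot V\|\,ds$, uniformly
in $\ep$. For $s\ge2$ the Hamiltonian is the constant $H=H(2)$. It has no
eigenvalues, and $\Lambda(H+\i)^{-1}$ is compact. Under these conditions the
RAGE theorem \cite[Thm.~XI.115]{RS} states that
\[
\frac1T\int_0^Tdt\,\|\Lambda\e^{-\i Ht}\psi\|^2\le
\delta(T)\|(H+\i)\psi\|^2\qquad(\psi\in\DD)\;,
\]
with $\delta(T)\to0$ as $T\to\infty$. Taking $T=\ep^{-1}$ and $\psi=\psi(2)$
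proves the claim.
\end{proof}

\end{document}
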